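\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Pc}{{\cal P}_c}
\newcommand{\HH}{{\rm H}}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Symmetry and uniqueness of ground states via a comparison principle for gases with competing interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We prove a comparison principle for gases whose particles repel each other at short range and attract each other at long range. To every compactly supported probability measure on $\R^n$, $n\geq 2$, with finite Coulomb energy, it assigns a radial measure which has the same Coulomb energy and whose internal, potential and interaction energies are no larger. The radial interaction kernel is only required to be subharmonic away from the origin. The proof follows the energy along a transport for which the second variation involves the Laplacian of the kernel in place of its Hessian. We deduce that the ground state for the kernel $|x|^a/a+|x|^{-s}/s$ is radial and unique up to translation whenever $n-2\leq s<n$, $a\geq 2-n$ and $a>-s$. This was known for $a$ in or near the interval $[2,4]$. For $a>0$ the result persists under nonlinear diffusion or a density constraint. In particular, it settles the symmetry and uniqueness problem for the swarming model of Burchard--Choksi--Topaloglu and Frank--Lieb, with Coulomb or stronger repulsion, at every mass. It also gives the exact mass from which the swarm is a solid ball.

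\tableofcontents

\section{Introduction}

Mass transport is by now a standard tool for identifying the ground state of a gas. McCann \cite{Mc} showed that the internal, potential and interaction energies are convex along optimal transport when the potentials are convex. Agueh, Ghoussoub and Kang \cite{AGK} condensed this into one inequality between two configurations, from which extremals and best constants can be read off. Their hypothesis $D^2W\geq\nu I$ on the interaction kernel fails for the basic model of attraction and repulsion,
\begin{equation}\label{eq:power}
W_{a,s}(x)=\frac{|x|^a}{a}+\frac{|x|^{-s}}{s},\qquad 0\leq s<n,\quad a>-s,\quad n\geq2,
\end{equation}
where the first term means $\log|x|$ if $a=0$, and the second means $-\log|x|$ if $s=0$. The Riesz rearrangement inequality does not apply either, since $W_{a,s}$ is not monotone. Ground states exist \cite{CCP,CFT}. The problem we address is whether they are radial and unique.

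For Coulomb repulsion, $s=n-2$, Fetecau, Huang and Kolokolnikov \cite{FHK,FH} constructed radial equilibria supported on a ball, and found numerically that these attract the dynamics. Lopes \cite{Lo} proved symmetry and uniqueness of ground states for $2\leq a\leq4$, where the energy is convex under linear interpolation of measures with a given barycentre. This convexity is also behind the results of Carrillo--Shu \cite{CS}, and the explicit ground states of Frank--Matzke \cite{FM} correspond to $a=2$ or $a=4$. Shu \cite{Shu1} pushed uniqueness to exponents slightly outside $[2,4]$, and Shu--Tadmor \cite{ST} treated Coulomb repulsion with nearly quadratic attraction. Under the constraint $\rho\leq1$ one obtains the swarming model of Burchard--Choksi--Topaloglu \cite{BCT} and Frank--Lieb \cite{FL1}. There, for $a>0$ and $0<s<n-1$, the ground state is a ball once the mass exceeds a non-explicit threshold \cite{FL2}. To our knowledge, symmetry and uniqueness have remained open for general $a$, in both models; see the survey \cite{Fr}. Some hypothesis on the kernel is needed, since symmetry can fail for mild repulsion \cite{LM}, and even for kernels whose ground states are continuous functions \cite{Shu2}.

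Like \cite{AGK}, we compare two configurations and control each of the three energies in a single inequality. We cut the gas into equilibrium measures of nested conductors. Each of them is moved along the field lines of its own potential, and rescaled, until it becomes a sphere. Along this motion, the Hessian of the kernel in the second variation can be traded for its Laplacian. Convexity is thus replaced by subharmonicity, a property that attraction and strong repulsion have in common.

Here is the setting. Let $n\geq2$, and let
\[
G(r)=\frac{r^{2-n}}{n-2}\quad\mbox{if }n\geq3,\qquad G(r)=-\log r\quad\mbox{if }n=2 .
\]
We write $G(x)=G(|x|)$, so that $-\Delta G=c_n\delta_0$ with $c_n=|S^{n-1}|$. The range of $G$ is the open interval $\J$, equal to $(0,\infty)$ or $\R$. The {\it potential} of a measure $\mu$ is $U^\mu=G\star\mu$. The {\it Coulomb energy} is $E(\mu)=E(\mu,\mu)$, where $E(\mu,\mu')=\int U^\mu d\mu'$. We denote by $\Pc$ the set of compactly supported probability measures on $\R^n$ with finite Coulomb energy, and by ${\rm b}(\rho)=\int x\,d\rho$ the {\it barycentre}. As in \cite{AGK}, the {\it free energy} is
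\[
\HH^{F,W}_V(\rho)=\HH^F(\rho)+\HH_V(\rho)+\HH^W(\rho)
=\int F(\rho)\,dx+\int V\,d\rho+\frac12\iint W(x-y)\,d\rho\,d\rho .
\]
We call $F$, $V$ and $W$ {\it admissible} under the following conditions.
\begin{itemize}
\item $F(t)=tf(t)$, where $f:[0,\infty)\to[0,\infty]$ is convex, nondecreasing, lower semicontinuous, finite near $0$, and $f(0)=0$. This covers $F=0$, $F(t)=t^\gamma$ for $\gamma\geq2$, and the constraint $\rho\leq\kappa$. If $f\not\equiv0$, we set $\HH^F(\rho)=\infty$ when $\rho$ has no density; finiteness of $\HH^F(\rho)$ then forces $\rho\in L^2$.
\item $V$ is radial, continuous and subharmonic on $\R^n$.
\item $W=\Phi\circ G$ on $\R^n\setminus\{0\}$, where $\Phi:\J\to\R$ is convex. If $\Phi$ is strictly convex, $W$ is {\it strictly admissible}.
\end{itemize}
Since $\Delta W=\Phi''(G)|\nabla G|^2$, the last condition says that $W$ is radial and subharmonic away from the origin. On $\Pc$, all three energies take values in $(-\infty,\infty]$.

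Section \ref{s2} is devoted to the following result.

\medskip
\noindent{\bf Comparison principle for subharmonic interactions:} For each $\rho\in\Pc$ there is a radial $\rho^\sharp\in\Pc$, with $E(\rho^\sharp)=E(\rho)$, such that
\begin{equation}\label{eq:intro}
\HH^{F,W}_V(\rho^\sharp)+\frac{\lambda+\nu}{2}\,{\cal D}(\rho)-\frac\nu2\,|{\rm b}(\rho)|^2\leq \HH^{F,W}_V(\rho)
\end{equation}
whenever $F$, $V-\frac\lambda2|x|^2$ and $W-\frac\nu2|x|^2$ are admissible. Here
\[
{\cal D}(\rho)=\int|x|^2d\rho-\int|x|^2d\rho^\sharp\geq|{\rm b}(\rho)|^2,
\]
with equality only if $\rho$ is a translate of $\rho^\sharp$.

\medskip
This has the shape of the transport estimate behind the basic inequality of \cite{AGK}. The deficit ${\cal D}$ stands for the squared Wasserstein distance, and the bounds $\Delta V\geq n\lambda$ and $\Delta W\geq n\nu$ stand for the bounds on the Hessians. The same $\rho^\sharp$ works for all $F$, $V$ and $W$.

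In Section \ref{s3}, the same second variation gives a convexity property among radial states, and we obtain:

\medskip
\noindent{\bf The General Uniqueness Theorem:} If $F$ and $V$ are admissible and $W$ is strictly admissible, then all minimizers of $\HH^{F,W}_V$ on $\Pc$ with finite energy are translates of a single radial one.

\medskip
For the kernels (\ref{eq:power}), this yields:

\medskip
\noindent{\bf Ground states of power-law gases:} If $n-2\leq s<n$, $a\geq2-n$ and $a>-s$, then $\HH^{W_{a,s}}$ has exactly one minimizer among probability measures, up to translation, and it is radial. If $a>0$, the same holds after adding any admissible internal energy.

\medskip
In Section \ref{s4}, we turn to the swarming model, and locate the transition to the solid ball. The physical case reads as follows.

\medskip
\noindent{\bf The critical mass for spherical flocking:} Let $n=3$, $s=1$ and $a>0$. Among densities $0\leq\rho\leq1$ of mass $\frac{4\pi}3R^3$, the ball of radius $R$ is the ground state if and only if
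\begin{equation}\label{eq:R3}
R^{a+1}\geq\begin{cases}\dfrac{(a+2)(a+4)}{3\cdot2^{a+1}}&\mbox{if }0<a\leq2,\\[3mm]
\dfrac{a(a+3)(a+4)}{6\,(2^{a+2}-a-4)}&\mbox{if }a\geq2.\end{cases}
\end{equation}

We close this introduction with the origins of the other ingredients. Writing a measure as a superposition of equilibrium measures is familiar from Laplacian growth and from Buyarov--Rakhmanov \cite{BR}; Lemma \ref{l:layers} is an elementary discrete version. Monotonicity along the level sets of a capacitary potential is a classical device; see Agostiniani--Mazzieri \cite{AM} for a modern account. For connected planar conductors, our motion is obtained by rescaling the Riemann maps, a family which appears in the work of Ross--Witt Nystr\"om \cite{RWN} on Hele-Shaw flow. Comparison with the ball of equal capacity goes back to P\'olya and Szeg\H{o}, whose conjecture on ratios of capacities \cite{CL} was recently proved by Deng \cite{De}. That result concerns sets and is not used here, but it is close in spirit to Lemma \ref{l:pair}. Our method says nothing about $s<n-2$, about $a<2-n$, about diffusion exponents $\gamma<2$, or about the dynamics.

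\section{Basic inequality between a gas and its radial counterpart}\label{s2}

Everything in the paper rests on the next statement.

\begin{theorem}\label{t:main}
For every $\rho\in\Pc$ there is a radial $\rho^\sharp\in\Pc$ such that $E(\rho^\sharp)=E(\rho)$ and, for all admissible $F$, $V$ and $W$,
\begin{equation}\label{eq:three}
\HH^F(\rho^\sharp)\leq\HH^F(\rho),\qquad \HH_V(\rho^\sharp)\leq\HH_V(\rho),\qquad \HH^W(\rho^\sharp)\leq\HH^W(\rho).
\end{equation}
In particular, (\ref{eq:intro}) holds for all $\lambda,\nu\in\R$ such that $V-\frac\lambda2|x|^2$ and $W-\frac\nu2|x|^2$ are admissible.

Moreover, ${\cal D}(\rho)\geq|{\rm b}(\rho)|^2$, with equality if and only if $\rho$ is a translate of $\rho^\sharp$. This is the case as soon as $\HH^W(\rho^\sharp)=\HH^W(\rho)<\infty$ for one strictly admissible $W$.
\end{theorem}

The proof uses only classical potential theory, for which we refer to Landkof \cite{La}. We list what is needed.

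Let $\sigma_R$ be the uniform probability measure on the sphere $\{|x|=R\}$. By Newton's theorem, its potential is the continuous function
\[
G_R:=\min\{G,G(R)\},
\]
and $E(\sigma_r,\sigma_{r'})=G(\max\{r,r'\})$. We set
\[
E_R(\mu,\mu')=\iint G_R(x-y)\,d\mu(x)\,d\mu'(y),\qquad E_R(\mu)=E_R(\mu,\mu).
\]
For positive measures on a fixed compact set, $E_R$ is weakly continuous and increases to $E$ as $R\downarrow0$. Hence $E$ is weakly lower semicontinuous. Mollifying with a radial kernel does not increase $E$, so the energies of the mollifications of $\mu$ converge to $E(\mu)$. The form $E$ is positive definite on differences of elements of $\Pc$.

By a {\it block} we mean a nonempty finite union of closed cubes. A block $K$ satisfies a cone condition at each of its points. It therefore carries a probability measure $\omega_K$, its {\it equilibrium measure}, whose potential is continuous on $\R^n$, harmonic off $K$, equal to $E(\omega_K)$ on $K$, and at most $E(\omega_K)$ everywhere. The {\it radius} $r(K)$ is defined by $G(r(K))=E(\omega_K)$. It is nondecreasing in $K$.

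Now let $u$ be either $G$ or the potential of some $\omega_K$, and let $h\in\J$ with $h<\sup u$. The function $\min\{u,h\}$ is superharmonic and equals $u$ outside a compact set. It is therefore the potential of a probability measure $\omega^h$ on $\{u=h\}$. For $u=G$ and $h=G(r)$, this measure is $\sigma_r$. As $h$ varies, $\omega^h$ is transported by the velocity field $\nabla u/|\nabla u|^2$. The first lemma describes the interaction of two such moving measures. It takes the place of displacement convexity.

\begin{lemma}\label{l:concave}
Let each of $u_1,u_2$ be $G$ or the equilibrium potential of a block, and let $\omega_i^{h}$ be the associated measures. Then
\[
\Lambda(h_1,h_2,h_3)=\iint\min\{G(x+y),h_3\}\,d\omega_1^{h_1}(x)\,d\omega_2^{h_2}(y)
\]
is concave on $\{h\in\J^3:\ h_1<\sup u_1,\ h_2<\sup u_2\}$.
\end{lemma}

\noindent{\bf Proof:} Put $u_3=G$. Let $\eta$ be a smooth even probability density on $\R$ supported in $[-\varepsilon,\varepsilon]$. We work on the convex set of those $h$ for which $h_i\pm\varepsilon\in\J$ and $h_i+\varepsilon<\sup u_i$ for each $i$. Define
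\[
v_i=\int\min\{u_i,h_i+\tau\}\,\eta(\tau)\,d\tau,\qquad \chi_i=\partial_{h_i}v_i,\qquad
\theta_i=\eta(u_i-h_i),\qquad p_i=\nabla u_i .
\]
The function $v_i$ is constant on $\{u_i>h_i+\varepsilon\}$, and this open set contains all the points where $u_i$ is not harmonic. Also $v_i=u_i$ outside a compact set. So $v_i$ is smooth in $(x,h_i)$, the functions $\chi_i$ and $\theta_i$ are smooth with compact support in $x$, and
\begin{equation}\label{eq:rules}
\Delta v_i=-\theta_i|p_i|^2,\qquad \nabla\chi_i=\theta_ip_i,\qquad \partial_{h_i}\chi_i=-\theta_i .
\end{equation}
Consider
\[
\Lambda_\varepsilon(h)=c_n^{-2}\,(\Delta v_1\star\Delta v_2\star v_3)(0).
\]
As $\varepsilon\to0$, $v_i\to\min\{u_i,h_i\}$ uniformly. The probability measures $-c_n^{-1}\Delta v_i$, $i=1,2$, have uniformly bounded supports and converge weakly to $\omega_i^{h_i}$. Thus $\Lambda_\varepsilon\to\Lambda$ pointwise, and it is enough to show that $\Lambda_\varepsilon$ is concave.

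Derivatives can be moved from one factor of a convolution to another, since at most one factor fails to have compact support. In particular
$\Delta\chi_i\star\chi_j=\sum_l\partial_l\chi_i\star\partial_l\chi_j$. For $\{i,j,k\}=\{1,2,3\}$, we find from (\ref{eq:rules})
\begin{align*}
c_n^2\,\partial_{h_i}^2\Lambda_\varepsilon&=-(\theta_i\star\Delta v_j\star\Delta v_k)(0)
=-\int\theta_1\theta_2\theta_3\,|p_j|^2|p_k|^2,\\
c_n^2\,\partial_{h_i}\partial_{h_j}\Lambda_\varepsilon&=\sum_{l=1}^n(\partial_l\chi_i\star\partial_l\chi_j\star\Delta v_k)(0)
=-\int\theta_1\theta_2\theta_3\,(p_i\cdot p_j)\,|p_k|^2 .
\end{align*}
The integrals are taken with respect to $dx_1dx_2$, with $x_3=-x_1-x_2$, and a function with index $i$ is evaluated at $x_i$. Write $p_i=|p_i|e_i$ with $|e_i|=1$. For $\alpha\in\R^3$ the terms add up to a square:
\begin{equation}\label{eq:square}
c_n^2\,D^2\Lambda_\varepsilon(\alpha,\alpha)=-\int\theta_1\theta_2\theta_3\,
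\Big|\alpha_1|p_2||p_3|e_1+\alpha_2|p_1||p_3|e_2+\alpha_3|p_1||p_2|e_3\Big|^2\leq0 .
\end{equation}
This proves the lemma.

\medskip
We next send the two measures to infinity, at matching speeds, while rescaling.

\begin{lemma}\label{l:pair}
Let $K_1,K_2$ be blocks, with radii $r_1,r_2$. Then, for every $R>0$,
\begin{equation}\label{eq:pair}
E_R(\omega_{K_1},\omega_{K_2})\leq E_R(\sigma_{r_1},\sigma_{r_2}).
\end{equation}
\end{lemma}

\noindent{\bf Proof:} For $L>1$, let $\omega_{i,L}$ be the image under $x\mapsto x/L$ of the measure $\omega_i^{G(Lr_i)}$ associated with $K_i$. Its potential is
\[
\min\{U^{\omega_{K_i/L}},\,G(r_i)\},
\]
and its support lies within distance $r_i$ of $K_i/L$. This potential tends to $U^{\omega_{K_i}}$ as $L\downarrow1$ and to $G_{r_i}$ as $L\to\infty$, almost everywhere and locally boundedly. Hence the function $e(L)=E_R(\omega_{1,L},\omega_{2,L})$ tends to the left side of (\ref{eq:pair}) as $L\downarrow1$, and to the right side as $L\to\infty$. It remains to show that $e$ is nondecreasing.

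Put $t=G(L)$, a decreasing function of $L$. For fixed $r$, the quantity $G(Lr)$ is affine in $t$: it equals $r^{2-n}t$ if $n\geq3$, and $t+G(r)$ if $n=2$. Apply Lemma \ref{l:concave} to $K_1$ and $-K_2$. It shows that
\[
\Lambda\big(G(Lr_1),G(Lr_2),G(LR)\big)=
\begin{cases}(n-2)\,t\,e(L)&\mbox{if }n\geq3,\\ t+e(L)&\mbox{if }n=2,\end{cases}
\]
is concave in $t$. If $n\geq3$, then $te$ is concave and nonnegative on $(0,G(1))$, so $e$ is nonincreasing in $t$. If $n=2$, then $e$ is concave in $t\in(-\infty,0)$ and has a finite limit at $-\infty$, so it is again nonincreasing in $t$.

\medskip
The third lemma cuts an arbitrary gas into equilibrium measures.

\begin{lemma}\label{l:layers}
Let $\rho\in\Pc$, and let $Q$ be a closed cube containing ${\rm supp}\,\rho$ in its interior. Then $\rho$ is the weak limit of a sequence of measures of the form
\begin{equation}\label{eq:layered}
\mu=\frac1N\sum_{j=1}^N\omega_{K_j},\qquad K_1\subset\dots\subset K_N\subset Q\ \mbox{ blocks},
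\end{equation}
whose Coulomb energies converge to $E(\rho)$.
\end{lemma}

\noindent{\bf Proof:} By mollification and a diagonal argument, we may assume that $\rho$ has a smooth density. Then $U^\rho$ is continuous. Fix $\delta>0$ and $N\geq1$. All the functions and sets below are restricted to $Q$.

Start from $K_0=\emptyset$ and $\zeta_1=\max_QU^\rho-U^\rho\geq0$. Suppose that $\zeta_j$ is continuous and that $\zeta_j<\delta$ on $K_{j-1}$. Choose a block $K_j$, made of small dyadic subcubes of $Q$, with
\[
K_{j-1}\cup\{\zeta_j\leq0\}\subset K_j\subset\{\zeta_j<\delta\}.
\]
This is possible because the set on the left is compact and nonempty, and the set on the right is a relatively open set containing it. We take $K_1$ independent of $N$. Then put
\[
\zeta_{j+1}=\zeta_j-\frac1N\big(E(\omega_{K_j})-U^{\omega_{K_j}}\big).
\]
On $K_j$ we have $\zeta_{j+1}=\zeta_j<\delta$, so the construction continues.

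The bracket lies between $0$ and $C:=E(\omega_{K_1})-G({\rm diam}\,Q)$. The function $\zeta_j$ is left unchanged on $K_j$, and it is positive off $K_j$. By induction, $\zeta_j\geq-C/N$ on $Q$ for all $j$.

Let $\mu$ be given by (\ref{eq:layered}). Then $\zeta_{N+1}$ differs from $U^\mu-U^\rho$ by a constant, and it is less than $\delta$ on $K_N\supset{\rm supp}\,\mu$. Therefore
\[
E(\mu-\rho)=\int\zeta_{N+1}\,d(\mu-\rho)\leq\delta+\frac CN .
\]
Choosing first $\delta$ and then $N$, we get a sequence with $E(\mu-\rho)\to0$. It converges weakly to $\rho$, because $E(\mu-\rho)$ is a multiple of $\int|\nabla(U^\mu-U^\rho)|^2$. Finally,
$E(\mu)-E(\rho)=E(\mu-\rho)+2\int U^\rho\,d(\mu-\rho)\to0$.

\medskip
The last lemma converts information on the truncated energies $E_R$ into information on the interaction and internal energies.

\begin{lemma}\label{l:energies}
\begin{trivlist}
\item 1) Let $Z,Z'$ be integrable random variables with values in $\J$. Assume that $\Ex Z=\Ex Z'$ and that $\Ex\min\{Z,h\}\leq\Ex\min\{Z',h\}$ for all $h\in\J$. Then $\Ex\Phi(Z')\leq\Ex\Phi(Z)$ for every convex $\Phi$. If $\Phi$ is strictly convex and the two sides are equal and finite, then $Z$ and $Z'$ have the same law.
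\item 2) Let $\mu$ be a compactly supported positive measure with $E(\mu)<\infty$. Then
\[
\lim_{R\to0}\frac{2n}{c_nR^2}\big(E(\mu)-E_R(\mu)\big)=\|\mu\|_2^2,
\]
where the right side is $\infty$ if $\mu$ has no density in $L^2$.
\item 3) Let $r:(0,1)\to(0,\infty)$ be bounded and nondecreasing. For an interval $I\subset(0,1)$, put $\varrho_I=\int_I\sigma_{r(m)}\,dm$, and let $\varrho=\varrho_{(0,1)}$. If $\varrho\in L^2$, then
\begin{equation}\label{eq:shell}
\|\varrho_I\|_2^2=\int_I\varrho(r(m))\,dm,\qquad \HH^F(\varrho)=\int_0^1f\big(\varrho(r(m))\big)\,dm .
\end{equation}
Consequently, if $d\in L^1(0,1)$ and $\|\varrho_I\|_2^2\leq\int_Id(m)\,dm$ for all $I$, then $\HH^F(\varrho)\leq\int_0^1f(d(m))\,dm$.
\end{trivlist}
\end{lemma}

\noindent{\bf Proof:} {\bf (1)} Fix $h_0\in\J$. Up to an affine function, $\Phi(z)$ equals
\[
\int_{h\geq h_0}(z-h)_+\,\Phi''(dh)+\int_{h<h_0}(h-z)_+\,\Phi''(dh).
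\]
Replacing $Z'$ by $Z$ raises the expectation of either integrand by
\[
g(h)=\Ex\min\{Z',h\}-\Ex\min\{Z,h\}\geq0 .
\]
So $\Ex\Phi(Z)=\Ex\Phi(Z')+\int g\,d\Phi''$. If $\Phi$ is strictly convex, the measure $\Phi''$ charges every open subinterval of $\J$. In the case of equality, the continuous function $g$ then vanishes identically, and the laws agree.

\medskip\noindent{\bf (2)} The kernel $G-G_R=G\star(\delta_0-\sigma_R)$ is integrable, with Fourier transform $c_n(1-\hat\sigma_R(\xi))/|\xi|^2\geq0$. Plancherel's formula, applied to mollifications of $\mu$, gives in the limit
\[
E(\mu)-E_R(\mu)=\frac{c_n}{(2\pi)^n}\int\frac{1-\hat\sigma_R(\xi)}{|\xi|^2}\,|\hat\mu(\xi)|^2\,d\xi .
\]
The ratio $2n(1-\hat\sigma_R(\xi))/(R^2|\xi|^2)$ lies in $[0,1]$ and tends to $1$ as $R\to0$. The claim follows from Fatou's lemma.

\medskip\noindent{\bf (3)} If $\varrho\in L^2$, it charges no sphere, so $r$ is strictly increasing. Then $\varrho_I$ is the restriction of $\varrho$ to a spherical shell, and $\|\varrho_I\|_2^2=\int\varrho\,d\varrho_I$. Together with $\HH^F(\varrho)=\int f(\varrho)\,d\varrho$, this gives (\ref{eq:shell}). The last hypothesis implies that $\varrho\in L^2$, and then that $\varrho(r(m))\leq d(m)$ for almost every $m$. We conclude because $f$ is nondecreasing.

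\medskip
\noindent{\bf Proof of Theorem \ref{t:main}:} Take a sequence $\mu^k$ as in Lemma \ref{l:layers}. For each $k$ and for $m\in(\frac{j-1}N,\frac jN]$, put $\omega^k_m=\omega_{K_j}$ and $r^k(m)=r(K_j)$. Since the blocks are nested, we have $E(\omega_{K_i},\omega_{K_j})=G(r(K_j))$ for $i\leq j$. Hence
\begin{equation}\label{eq:sameE}
E\Big(\int_0^1\sigma_{r^k(m)}\,dm\Big)=E(\mu^k)\longrightarrow E(\rho).
\end{equation}
The functions $r^k$ are nondecreasing and bounded by $r(Q)$. Along a subsequence, they converge pointwise to a nondecreasing function $r$, and the measures $dm\otimes\omega_m^k$ on $[0,1]\times Q$ converge weakly. The limit has the form $dm\otimes\omega_m$ for some probability measures $\omega_m$. For an interval $I$, define
\[
\rho_I=\int_I\omega_m\,dm,\qquad \rho_I^\sharp=\int_I\sigma_{r(m)}\,dm,\qquad \rho^\sharp=\rho^\sharp_{(0,1)} .
\]
The first two are the weak limits of the corresponding integrals of $\omega_m^k$ and $\sigma_{r^k(m)}$, and $\rho_{(0,1)}=\rho$. By (\ref{eq:sameE}) and lower semicontinuity, $E(\rho^\sharp)\leq E(\rho)$. In particular, $\rho^\sharp\in\Pc$ and $r>0$ on $(0,1)$.

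Passing to the limit in Lemma \ref{l:pair}, we get, for all intervals $I,I'$ and all $R>0$,
\begin{equation}\label{eq:ER}
E_R(\rho_I,\rho_{I'})\leq E_R(\rho_I^\sharp,\rho_{I'}^\sharp).
\end{equation}
Letting $R\to0$ gives the same inequality for $E$. Sum it over all pairs from a partition of $(0,1)$ into finitely many intervals. This yields $E(\rho)\leq E(\rho^\sharp)$, so every one of the summed inequalities is an equality. Thus
\begin{equation}\label{eq:EI}
E(\rho_I)=E(\rho_I^\sharp)\qquad\mbox{for every interval }I .
\end{equation}

\medskip\noindent{\it The interaction energy.} Let $X,Y$ be independent with law $\rho$, and let $X^\sharp,Y^\sharp$ be independent with law $\rho^\sharp$. By (\ref{eq:ER}) and (\ref{eq:EI}), the variables $Z=G(X-Y)$ and $Z'=G(X^\sharp-Y^\sharp)$ satisfy the hypotheses of Lemma \ref{l:energies}(1). Hence $\HH^W(\rho^\sharp)\leq\HH^W(\rho)$.

\medskip\noindent{\it The internal energy.} We may assume that $f\not\equiv0$ and $\HH^F(\rho)<\infty$, so that $\rho\in L^2$. By (\ref{eq:ER}) and (\ref{eq:EI}),
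\[
E(\rho_I^\sharp)-E_R(\rho_I^\sharp)\leq E(\rho_I)-E_R(\rho_I).
\]
Lemma \ref{l:energies}(2) and the inequality $\rho_I\leq\rho$ give
\[
\|\rho_I^\sharp\|_2^2\leq\|\rho_I\|_2^2\leq\int\rho\,d\rho_I=\int_Id(m)\,dm,\qquad d(m):=\int\rho\,d\omega_m .
\]
By Lemma \ref{l:energies}(3) and Jensen's inequality,
\[
\HH^F(\rho^\sharp)\leq\int_0^1f(d(m))\,dm\leq\int_0^1\!\!\int f(\rho)\,d\omega_m\,dm=\HH^F(\rho).
\]

\medskip\noindent{\it The potential energy.} For a block $K$ and $z\in\R^n$, the integral $\int G_R(x-z)\,d\omega_K$ is at most $G(R)$, and also at most $U^{\omega_K}(z)\leq G(r(K))$. The smaller of these two bounds equals $\int G_R\,d\sigma_{r(K)}$. In the limit,
\begin{equation}\label{eq:onebody}
\int G_R(x-z)\,d\rho(x)\leq\int G_R\,d\rho^\sharp\qquad\mbox{for all }z\in\R^n,\ R>0 .
\end{equation}
Integrating the radial Poisson equation shows that an admissible $V$ has the form
\begin{equation}\label{eq:Vrep}
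V(x)=V(0)+\int_{(0,\infty)}\big(G(R)-G_R(x)\big)\,\kappa(dR),
\end{equation}
where $\kappa\geq0$ is the image of $c_n^{-1}\Delta V$ under $x\mapsto|x|$. So (\ref{eq:onebody}) with $z=0$ gives $\HH_V(\rho^\sharp)\leq\HH_V(\rho)$.

This proves (\ref{eq:three}). To obtain (\ref{eq:intro}), apply it to $V-\frac\lambda2|x|^2$ and $W-\frac\nu2|x|^2$, and use the identity
\begin{equation}\label{eq:var}
\frac12\iint|x-y|^2\,d\rho\,d\rho=\int|x|^2d\rho-|{\rm b}(\rho)|^2 .
\end{equation}

\medskip\noindent{\it The cases of equality.} Take $V=|x|^2$, for which $\kappa(dR)=2nR^{n-1}dR$, and $z={\rm b}(\rho)$. Then (\ref{eq:onebody}) and (\ref{eq:Vrep}) give ${\cal D}(\rho)\geq|{\rm b}(\rho)|^2$. Equality clearly holds if $\rho$ is a translate of $\rho^\sharp$.

Conversely, suppose that equality holds. By continuity in $R$, (\ref{eq:onebody}) is then an equality for this $z$ and all $R$. Let $\tilde\rho$ be the translate of $\rho$ with barycentre $0$, and let $\bar\rho$ be the average of $\tilde\rho$ over all rotations. The two sides of (\ref{eq:onebody}) are the values of $U^{\bar\rho}$ and $U^{\rho^\sharp}$ on $\{|x|=R\}$. Hence $\bar\rho=\rho^\sharp$. Since $U^{\bar\rho}$ is radial, $E(\tilde\rho,\bar\rho)=E(\bar\rho)$, and so
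\[
E(\tilde\rho-\bar\rho)=E(\rho)-E(\rho^\sharp)=0 .
\]
Thus $\tilde\rho=\rho^\sharp$.

Finally, suppose that $\HH^W(\rho^\sharp)=\HH^W(\rho)<\infty$ for a strictly admissible $W$. By Lemma \ref{l:energies}(1), $|X-Y|$ and $|X^\sharp-Y^\sharp|$ have the same law. By (\ref{eq:var}), it follows that ${\cal D}(\rho)=|{\rm b}(\rho)|^2$. The proof is complete.

\section{The General Uniqueness Theorem}\label{s3}

\begin{theorem}\label{t:unique}{\rm (Symmetry and uniqueness of ground states)}
Let $F$ and $V$ be admissible, let $W$ be strictly admissible, and assume that $\HH^{F,W}_V$ is not identically $\infty$ on $\Pc$. Then $\HH^{F,W}_V$ has at most one radial minimizer on $\Pc$, and every minimizer on $\Pc$ is a translate of it.
\end{theorem}

Theorem \ref{t:main} reduces the problem to radial states. Each radial $\rho\in\Pc$ can be written as $\int_0^1\sigma_{r(m)}\,dm$, where $r$ is the quantile function of $|x|$. This function is bounded and nondecreasing, and it is positive because $\rho$ has no atom. Given two such states $\rho_0,\rho_1$, we join them by the monotone radial transport, run so that $G(r)$ is affine in time:
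\begin{equation}\label{eq:path}
\rho_t=\int_0^1\sigma_{r_t(m)}\,dm,\qquad G(r_t(m))=(1-t)\,G(r_0(m))+t\,G(r_1(m)) .
\end{equation}

\begin{proposition}\label{p:convex}
For admissible $F$, $V$ and $W$, each of the three energies $\HH=\HH^F,\HH_V,\HH^W$ satisfies
\begin{equation}\label{eq:convex}
\HH(\rho_t)\leq(1-t)\,\HH(\rho_0)+t\,\HH(\rho_1),\qquad0<t<1 .
\end{equation}
For $\HH^W$ the inequality is strict if $W$ is strictly admissible, the right side is finite, and $\rho_0\neq\rho_1$.
\end{proposition}

\noindent{\bf Proof:} For an interval $I$, let $\rho_{t,I}=\int_I\sigma_{r_t(m)}\,dm$. Since $r_t$ is nondecreasing,
\[
E(\rho_{t,I})=\int_I\int_IG\big(r_t(\max\{m,m'\})\big)\,dm\,dm'
\]
is affine in $t$. In particular, $\rho_t\in\Pc$. By Lemma \ref{l:concave} with $u_1=u_2=G$, the quantity $E_R(\sigma_r,\sigma_{r'})$ is a concave function of $(G(r),G(r'))$. Hence $E_R(\rho_{t,I})$ is concave in $t$.

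Let $X_t,Y_t$ be independent with law $\rho_t$, and put $Z'=G(X_t-Y_t)$. Let the law of $Z$ be the mixture of the laws of $G(X_0-Y_0)$ and $G(X_1-Y_1)$, with weights $1-t$ and $t$. Lemma \ref{l:energies}(1) applies, and gives (\ref{eq:convex}) for $\HH^W$. If $W$ is strictly admissible and the two sides are equal and finite, then $Z$ and $Z'$ have the same law. By (\ref{eq:var}),
\[
\int_0^1r_t^2\,dm=(1-t)\int_0^1r_0^2\,dm+t\int_0^1r_1^2\,dm .
\]
Since $r^2$ is a strictly convex function of $G(r)$, we get $r_0=r_1$ almost everywhere.

For $\HH^F$, we may assume that $\rho_0,\rho_1\in L^2$. The function $(E-E_R)(\rho_{t,I})$ is convex in $t$. So Lemma \ref{l:energies}(2) and (\ref{eq:shell}) give
\[
\|\rho_{t,I}\|_2^2\leq\int_I\Big((1-t)\,\rho_0(r_0(m))+t\,\rho_1(r_1(m))\Big)\,dm .
\]
We conclude by Lemma \ref{l:energies}(3) and the convexity of $f$.

For $\HH_V$, it suffices to note that $V$ is a convex function of $G$, by (\ref{eq:Vrep}).

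\medskip
\noindent{\bf Proof of Theorem \ref{t:unique}:} Let $\rho$ be a minimizer. Its three energies are finite, so the three inequalities in (\ref{eq:three}) are equalities. Hence $\rho^\sharp$ is a minimizer, and $\rho$ is a translate of $\rho^\sharp$. If there were two distinct radial minimizers, Proposition \ref{p:convex} would produce a state of strictly lower energy.

\subsection{Ground states of power-law gases}

From now on $V=0$ and $W=W_{a,s}$, with
\begin{equation}\label{eq:range}
n-2\leq s<n,\qquad a\geq2-n,\qquad a>-s .
\end{equation}
The kernel $W_{a,s}$ is bounded below, and we give it the value $+\infty$ at the origin. Its energy is therefore defined for every Borel probability measure.

\begin{corollary}\label{c:power}{\rm (Power-law ground states)}
Assume (\ref{eq:range}). Among all Borel probability measures, $\HH^{W_{a,s}}$ has a minimizer $\rho_{a,s}$ which is radial, and every minimizer is a translate of it. If $a>0$, the same is true of $\HH^F+\HH^{W_{a,s}}$ for every admissible $F$.
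\end{corollary}

\noindent{\bf Proof:} Write $W=W_{a,s}$. Away from the origin,
\[
\Delta W=(a+n-2)|x|^{a-2}+(s+2-n)|x|^{-s-2}>0,
\]
because both coefficients are nonnegative and their sum is $a+s>0$. So $W$ is strictly admissible. Near the origin, $W\geq cG$ for some $c>0$. Hence a compactly supported probability measure with $\HH^W<\infty$ belongs to $\Pc$. By Theorem \ref{t:unique}, it remains to show that minimizers exist and have compact support.

For $F=0$, this is a result of Ca\~nizo--Carrillo--Patacchini \cite{CCP}: if $-n<b<a$, the interaction energy with kernel $|x|^a/a-|x|^b/b$ has a minimizer among probability measures, and all its minimizers are compactly supported. We use it with $b=-s$.

For $a>0$ and general $F$ we argue directly. Add a constant to make $W\geq0$; note that $W\to\infty$ at infinity. Each term of a minimizing sequence can be translated so that $\int W\,d\rho\leq2\HH^W(\rho)$. The sequence is then tight. The energy $\HH^W$ is weakly lower semicontinuous. So is $\HH^F$, since $F$ is convex, lower semicontinuous, and either zero or superlinear. Thus a minimizer exists.

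Let $\rho$ be any minimizer, and fix $R_0$ with $\rho(B_{R_0})\geq\frac12$. For $R>R_0$, let $\mu$ be the restriction of $\rho$ to $B_R$, and put $\varepsilon=1-\rho(B_R)$ and $\ell=(1-\varepsilon)^{-1/n}$. Let $\tilde\rho$ be $\ell^n$ times the image of $\mu$ under $x\mapsto\ell x$. This is a probability measure, and its density is $\mu(x/\ell)$ whenever $\mu$ has one. Since $W(\ell x)\leq W(x)+(\ell^a-1)|x|^a/a$ and $|x|^a\leq C(1+W(x))$, we have
\[
\HH^F(\tilde\rho)+\HH^W(\tilde\rho)\leq\HH^F(\rho)+\HH^W(\mu)+C\varepsilon,
\]
with $C$ independent of $R$. On the other hand,
\[
\HH^W(\rho)\geq\HH^W(\mu)+\frac\varepsilon2\inf_{|z|\geq R-R_0}W(z).
\]
For large $R$, minimality forces $\varepsilon=0$.

\subsection{Inequalities between mean distances}

For a probability measure $\rho$, let
\[
M_p(\rho)=\Big(\iint|x-y|^p\,d\rho\,d\rho\Big)^{1/p},
\]
where $M_0$ denotes the geometric mean of $|x-y|$. Scaling turns Corollary \ref{c:power} into a description of the extremals of the following inequality.

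\begin{corollary}{\rm (Extremals for the ratio of two mean distances)}
Assume (\ref{eq:range}). For every probability measure $\rho$ such that $M_a(\rho)$ and $M_{-s}(\rho)$ are positive and finite,
\[
\frac{M_a(\rho)}{M_{-s}(\rho)}\geq\frac{M_a(\rho_{a,s})}{M_{-s}(\rho_{a,s})} .
\]
Equality holds if and only if $\rho$ is obtained from $\rho_{a,s}$ by a dilation and a translation.
\end{corollary}

\noindent{\bf Proof:} Let $w_p(t)=t^p/p$ and $w_0(t)=\log t$, and let $q$ be the ratio on the left. The dilate of $\rho$ for which $M_{-s}=\tau$ has energy $\frac12(w_a(q\tau)-w_{-s}(\tau))$. Since $a>-s$, the minimum of this expression over $\tau>0$ is attained, and it is a strictly increasing function of $q$. So $\rho$ minimizes $q$ if and only if one of its dilates minimizes $\HH^{W_{a,s}}$.

\section{The critical mass for spherical flocking}\label{s4}

In this section $a>0$ and $n-2\leq s<n$. The swarming model of \cite{BCT,FL1} is the problem
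\begin{equation}\label{eq:swarm}
\min\Big\{\HH^{W_{a,s}}(\rho):\ 0\leq\rho\leq1,\ \int\rho\,dx=M\Big\}.
\end{equation}
Other positive coefficients in front of the two powers are reached by scaling. Let $A(r)$ and $S(r)$ be the values on $\{|x|=r\}$ of the convolutions of ${\bf 1}_{B_1}$ with the first and the second term of (\ref{eq:power}). The function $A$ is strictly subharmonic, so $A'>0$ on $(0,\infty)$. Define $R_*\in(0,\infty]$ by
\begin{equation}\label{eq:Rstar}
R_*^{\,a+s}=\sup_{r\geq0,\ r\neq1}\ \frac{S(1)-S(r)}{A(r)-A(1)} .
\end{equation}
If $s<n-1$, then $S$ is $C^1$, and the quotient is bounded near $r=1$. It also tends to $0$ at infinity, so $R_*$ is finite in that case.

\begin{theorem}\label{t:swarm}{\rm (Ground states of the swarming model)}
For every $M>0$, problem (\ref{eq:swarm}) has a radial solution, and all solutions are translates of it. For $M=|B_R|$, this solution is ${\bf 1}_{B_R}$ if and only if $R\geq R_*$.
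\end{theorem}

\noindent{\bf Proof:} Dividing by $M$ gives probability densities bounded by $1/M$. The first assertion is therefore Corollary \ref{c:power}, with $f=0$ on $[0,1/M]$ and $f=\infty$ beyond. Proposition \ref{p:convex} applies after the same normalization.

Write $W=W_{a,s}$ and $\rho_0={\bf 1}_{B_R}$, and let $\phi=W\star\rho_0$, a continuous radial function. Up to an additive constant, $\phi(Rr)=R^{n+a}A(r)+R^{n-s}S(r)$. Since $A$ is strictly increasing, the condition $R\geq R_*$ is equivalent to
\begin{equation}\label{eq:EL}
\phi\leq\phi(R)\ \mbox{ on }B_R,\qquad \phi\geq\phi(R)\ \mbox{ outside }B_R .
\end{equation}
In turn, (\ref{eq:EL}) holds if and only if $\int\phi\,(\rho-\rho_0)\,dx\geq0$ for every compactly supported competitor $\rho$. For such $\rho$ we have
\begin{equation}\label{eq:expand}
\HH^W(\rho)-\HH^W(\rho_0)=\int\phi\,(\rho-\rho_0)\,dx+\HH^W(\rho-\rho_0).
\end{equation}
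If $\rho_0$ is a solution, apply (\ref{eq:expand}) to $\rho_0+t(\rho-\rho_0)$ and let $t\to0$. This gives (\ref{eq:EL}).

Conversely, assume (\ref{eq:EL}). Let $\rho_1$ be the radial solution, and let $\rho_t$ be the path (\ref{eq:path}) from $\rho_0$ to $\rho_1$, multiplied by $M$. By Proposition \ref{p:convex}, $0\leq\rho_t\leq1$. Since $G$ is convex and decreasing, $r_t\leq(1-t)r_0+tr_1$. So $\rho_t$ is supported in $B_{R+Ct}$, and
\[
\|\rho_t-\rho_0\|_1=2\int_{|x|>R}\rho_t\,dx\leq Ct .
\]
The repulsive part of $W$ is positive definite on compactly supported bounded functions with zero integral, and the attractive part is locally bounded. Hence $\HH^W(\rho_t-\rho_0)\geq-Ct^2$. Combining (\ref{eq:EL}), (\ref{eq:expand}) and (\ref{eq:convex}), we obtain
\[
-Ct^2\leq\HH^W(\rho_t)-\HH^W(\rho_0)\leq t\,\big(\HH^W(\rho_1)-\HH^W(\rho_0)\big).
\]
Dividing by $t$ and letting $t\to0$ shows that $\rho_0$ is a solution.

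\medskip
For Coulomb repulsion, the supremum in (\ref{eq:Rstar}) can be computed. We do so in the setting of \cite{FL1}.

\begin{corollary}{\rm (The critical radius in dimension three)}
Let $n=3$, $s=1$ and $a>0$. Then ${\bf 1}_{B_R}$ solves (\ref{eq:swarm}) with $M=|B_R|$ if and only if (\ref{eq:R3}) holds.
\end{corollary}

\noindent{\bf Proof:} The function $\phi$ is $C^1$, and
\[
\Delta\phi=(a+1)\,|x|^{a-2}\star{\bf 1}_{B_R}-4\pi\,{\bf 1}_{B_R} .
\]
Outside $B_R$ this is positive, so the second half of (\ref{eq:EL}) holds as soon as $\phi'(R)\geq0$. Inside $B_R$, $\Delta\phi$ is a nonincreasing function of $r$ if $a\leq2$, and a nondecreasing one if $a\geq2$. The same is true of $\phi'(r)/r$, which is one third of the mean of $\Delta\phi$ over $B_r$. Thus, on $[0,R]$, $\phi$ is a concave function of $r^2$ if $a\leq2$, and a convex one if $a\geq2$.

It follows that (\ref{eq:EL}) is equivalent to $\phi'(R)\geq0$ in the first case, and to $\phi(0)\leq\phi(R)$ in the second. That is,
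\[
R_*^{\,a+1}=-\frac{S'(1)}{A'(1)}\quad\mbox{if }a\leq2,\qquad
R_*^{\,a+1}=\frac{S(0)-S(1)}{A(1)-A(0)}\quad\mbox{if }a\geq2 .
\]
On $[0,1]$ we have $S(r)=2\pi(1-r^2/3)$, and $A(0)=\frac{4\pi}{a(a+3)}$. Polar coordinates centred at a boundary point of $B_1$ give
\begin{align*}
A(1)&=\frac{2\pi}a\int_0^2\ell^{a+2}\Big(1-\frac\ell2\Big)\,d\ell=\frac{2^{a+4}\pi}{a(a+3)(a+4)},\\
A'(1)&=\pi\int_0^2\ell^{a+1}\Big(1-\frac{\ell^2}4\Big)\,d\ell=\frac{2^{a+3}\pi}{(a+2)(a+4)} .
\end{align*}
Substituting these values yields (\ref{eq:R3}).

\end{document}
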